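\documentclass{article}
\usepackage{amsmath,amssymb,latexsym,a4}
\newcommand{\qed}{\unskip\nobreak\hfill\mbox{ $\Box$}\par\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\cal A}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\Ind}{\mathop{\rm Ind}}
\newcommand{\po}[1]{\langle #1\rangle}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}

\title{Irreducibility of basic hypergeometric systems\\ in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the $q$-difference system of a multiple basic hypergeometric series is
irreducible, for any number of variables, any quadratic form and all values of the parameters.
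We also list the irreducible constituents of every such system.
\end{abstract}

\section{Introduction}
Let $q\in\C^*$ be a number which is not a root of unity, and let $(B,Q,a)$ be a triple consisting of
\begin{enumerate}
\item a list $B=(b_1,\ldots,b_N)$ of non-zero vectors, repetitions allowed, which generate $\Z^n$,
\item a symmetric $n\times n$ matrix $Q$ with integer entries,
\item parameters $a=(a_1,\ldots,a_N)\in(\C^*)^N$.
\end{enumerate}
We write $\po{z}_k=(qz;q)_k$, so that for $k\ge0$
$$\po{z}_k=\prod_{j=1}^k(1-q^jz),\qquad \po{z}_{-k}=\prod_{j=0}^{k-1}(1-q^{-j}z)^{-1}.$$
For $m\in\Z^n$ put $Q[m]=(m\cdot Qm-\sum_jQ_{jj}m_j)/2$, which is an integer. To the triple belongs
the formal series
\begin{equation}\label{series}
\sum_{m\in\Z^n}\frac{q^{Q[m]}\ x_1^{m_1}\cdots x_n^{m_n}}{\po{a_1}_{b_1\cdot m}\cdots\po{a_N}_{b_N\cdot m}}.
\end{equation}
A parameter $a_i=1$ confines the summation to $b_i\cdot m\ge0$. Factors in the numerator are covered,
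up to a rescaling of the $x_j$, by the identity
$(\alpha;q)_k=(-\alpha)^kq^{k(k-1)/2}/\po{1/\alpha}_{-k}$. Thus (\ref{series}) includes the series
${}_r\phi_s$ and ${}_r\psi_s$, the basic Appell and Lauricella series, Nahm sums with an integral matrix
\cite{zagier}, and the series which occur in the quantum K-theory of toric varieties \cite{givental},
\cite{ruanzhang}. For $q$-analogues of general hypergeometric systems see also \cite{GGR}.

Let $y_j$ be the operator which replaces $x_j$ by $qx_j$. In multi-index notation we put $z_i=a_iy^{b_i}$
and, for $l\in\Z^n$,
$$P_l(y)=\prod_{b_i\cdot l>0}\ \prod_{j=0}^{b_i\cdot l-1}(1-q^{-j}z_i),\qquad
\Box_l=P_l(y)-q^{Q[l]}\,x^l\,y^{Ql}\,P_{-l}(y).$$
Whenever its coefficients are finite, the series (\ref{series}) satisfies
$$\Box_l\Phi=0,\qquad l\in\Z^n.$$
We call these equations the {\it basic hypergeometric system} $H(B,Q,a)$. Let $K=\C(x_1,\ldots,x_n)$.
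The {\it module} of the system is the quotient of the operator ring $K[y_1^{\pm1},\ldots,y_n^{\pm1}]$ by the left ideal
which the $\Box_l$ generate. Its dimension over $K$ is the {\it rank} and its composition factors are the
{\it constituents} of the system. The system is {\it irreducible} if its module is simple.

A non-empty set $I\subset\{1,\ldots,N\}$ will be called a {\it circuit} if there is a relation
$\sum_{i\in I}\nu_ib_i=0$ with all $\nu_i>0$, and $I$ is minimal with this property. All linear relations between
these $b_i$ are then proportional, and we take the $\nu_i$ to be integers with greatest common divisor $1$. The circuit
is {\it resonant} if
$$\prod_{i\in I}a_i^{\nu_i}\in q^{\Z}.$$
The system is {\it resonant} if it has a resonant circuit, and {\it non-resonant} otherwise.

The differential counterparts of our systems are the A-hypergeometric systems, where $A$ is a Gale dual of $B$ and the
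circuits correspond to the facets of the cone spanned by $A$. For these the question of irreducibility is settled.
Gel'fand, Kapranov and Zelevinsky \cite[Thm 2.11]{GKZ} showed that non-resonance is sufficient. Beukers \cite{beukers}
gave an elementary proof and a converse in the Cohen-Macaulay case, and the general converse is due to Schulze
and Walther \cite{SW}. For $q$-difference equations a criterion is known in one variable, see Roques
\cite[Section 3]{roques1} and \cite{roques2}. We are not aware of a general criterion for $n>1$.
In this paper we prove the following.

\begin{theorem}\label{nonres}
If $H(B,Q,a)$ is non-resonant, then it is irreducible.
\end{theorem}

There is one obvious exception to the converse. The $q$-binomial series satisfies an equation of the first order, which
cannot be reducible. Let us call $\{i,j\}$ a {\it binomial pair} if $b_i+b_j=0$ and there exists $l\in\Z^n$ with
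$$b_i\cdot l=1,\qquad b_k\cdot l=0\quad(k\ne i,j),\qquad Ql=b_i.$$
This says that, after a monomial change of variables, (\ref{series}) is the product of a series ${}_1\psi_1$ in $x_1$ and a
series in the other variables. It turns out that nothing else can go wrong.

\begin{theorem}\label{res}
Suppose that there is no binomial pair. If $H(B,Q,a)$ is resonant, then it is reducible.
\end{theorem}

\begin{corollary}\label{criterion}
The system $H(B,Q,a)$ is irreducible if and only if every resonant circuit is a binomial pair.
\end{corollary}

For example, the system of the basic Lauricella series
$$\sum_{m\ge0}\frac{(\alpha;q)_{m_1+\cdots+m_n}}{(\gamma;q)_{m_1+\cdots+m_n}}
\prod_{j=1}^n\frac{(\beta_j;q)_{m_j}}{(q;q)_{m_j}}x_j^{m_j}$$
is irreducible precisely when none of $\alpha,\beta_1,\ldots,\beta_n,\gamma/\alpha,\gamma/(\beta_1\cdots\beta_n)$
lies in $q^\Z$. When the $b_i$ lie in an open half-space there are no circuits, so the system is irreducible for all
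$Q$ and $a$. This applies to Nahm sums and to projective toric manifolds. Note that if a system is irreducible, then every
$q$-difference equation over $K$ for a single non-zero meromorphic solution is a consequence of the equations $\Box_l\Phi=0$.

We can also say what the constituents are. For this we have to admit triples in which $B$ does not generate $\Z^n$.
There are two operations on triples which leave the coefficients of (\ref{series}) essentially unchanged.
\begin{enumerate}
\item {\it Splitting}. If $b_i=k\beta$ with $\beta$ primitive and $k>1$, replace $b_i$ by $k^2$ copies of $\beta$.
Their parameters are the $k$-th roots of $a_i,q^{-1}a_i,\ldots,q^{1-k}a_i$.
\item {\it Cancelling}. If $b_i=-b_j$ is primitive and $a_ia_j\in q^\Z$, delete both vectors and replace $Q$
by $Q-b_ib_i^t$.
\end{enumerate}
A triple is {\it degenerate} if there exists $l\ne0$ with $Ql=0$ and $b_i\cdot l=0$ for all $i$. It is {\it void}
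if it is degenerate after we have split, and then cancelled, as often as possible.

Now regard the $z_i$ as functions on the torus $T=(\C^*)^n$ with coordinates $y_j$. An element $m\in\Z^n$ acts on $T$ by
$y\mapsto q^my=(q^{m_1}y_1,\ldots,q^{m_n}y_n)$. By a {\it flat} we mean a coset $C$ of a subtorus. Its stabiliser
$\Gamma\subset\Z^n$ is the lattice of cocharacters of that subtorus. Let $I(C)$ be the set of $i$ such that
$z_i$ is constant on $C$ with value in $q^\Z$. We say that $C$ is {\it resonant} if the cone spanned by the $b_i$ with $i\in I(C)$
is the whole orthogonal complement of $\Gamma$ in $\R^n$. In particular $T$ is always a resonant flat.
The {\it restricted triple} of $C$ has the lattice $\Gamma$ in place of $\Z^n$. It consists of the non-zero restrictions of
the linear forms $b_i$ to $\Gamma$, the restriction of the bilinear form $Q$, and the corresponding
parameters $z_i(\eta)$, where $\eta$ is any point of $C$.

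\begin{theorem}\label{constituents}
The system $H(B,Q,a)$ has finite rank. The isomorphism classes of its constituents correspond one-to-one to the
$\Z^n$-orbits of those resonant flats whose restricted triple is not void.
\end{theorem}

The constituent $V_C$ which belongs to $C$ is constructed in Section \ref{restriction}. We do not compute the
multiplicity with which it occurs. Theorem \ref{constituents} is proved in Section \ref{secconst} and the other statements
in Sections \ref{secres} and \ref{secnonres}.

\section{Contiguity}
In Sections 2 to \ref{secconst} we do not assume that $B$ generates $\Z^n$.
Let $\A$ be the $\C$-algebra generated by the $x_j^{\pm1}$ and $y_j^{\pm1}$, and let $R=\C[y^{\pm1}]$ be the coordinate
ring of $T$. For $g\in R$ we have $x^{-m}g(y)=g(q^my)x^{-m}$. As an iterated skew Laurent polynomial ring, $\A$ is
Noetherian. Put
$$M=\A\Big/\sum_l\A\,\Box_l.$$
For an $\A$-module $X$ we write $X_K=K\otimes_{\C[x^{\pm1}]}X$ and call $\dim_KX_K$ the rank of $X$. So $M_K$ is the
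module of our system. The functor $X\mapsto X_K$ is exact and sends a simple module to a simple module or to zero.
We call two modules {\it similar} if they become isomorphic after the $x_j$ are multiplied by non-zero constants.
Similar modules have the same rank.

Following Loeser and Sabbah \cite{LS} we study these modules over $R$, that is, on the side of the coefficients of the series.
Consider the rational functions
\begin{equation}\label{cocycle}
c_m(y)=\frac{q^{Q[m]}y^{Qm}}{\prod_i\po{z_i}_{b_i\cdot m}}=q^{Q[m]}y^{Qm}\frac{P_{-m}(y)}{P_m(q^my)}.
\end{equation}
The rule $\po{z}_{k+k'}=\po{z}_k\po{q^kz}_{k'}$ gives $c_{m+m'}(y)=c_m(y)c_{m'}(q^my)$. Hence the field $\C(y)$
becomes an $\A$-module, which we denote by $F$, if we let $R$ act by multiplication and put
$$x^{-m}\cdot g=c_m(y)\,g(q^my).$$
By (\ref{cocycle}) the element $1\in F$ is annihilated by $x^{-m}\Box_m$, hence by $\Box_m$, for every $m$.

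For $k\in\Z^N$ let $\epsilon_k=\prod_i\po{z_i}_{k_i}^{-1}$. For an integer $D$ we abbreviate $\epsilon_{(D,\ldots,D)}$ to
$\epsilon_D$. With $Bm=(b_1\cdot m,\ldots,b_N\cdot m)$ we have
\begin{equation}\label{shift}
x^{-m}\cdot\epsilon_k=q^{Q[m]}y^{Qm}\epsilon_{k+Bm}.
\end{equation}
So $E=\sum_kR\epsilon_k$ is a submodule of $F$. It is the increasing union of the $R\epsilon_D$.
Moreover, multiplication by $\epsilon_k$ is an isomorphism from the module $F$ with parameters $q^{k_i}a_i$ to the module
$F$ with parameters $a_i$, and it carries $E$ to $E$. In statements about $F$ and $E$ we are therefore free
to multiply the $a_i$ by powers of $q$.

Let us call a subset of a lattice {\it large} if it contains all lattice points in a translate of a non-empty open cone.
Such a set contains a translate of a semigroup which generates the lattice. By Dedekind's theorem, distinct
characters of the lattice are linearly independent on every large set. The characters $m\mapsto q^{u\cdot m}$, $u\in\Z^n$,
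are distinct. So if $g\in R$ is non-zero and $\eta\in T$, then $g(q^m\eta)$ cannot vanish for all $m$ in a large set.
In the differential case, series with large support were used by Matusevich \cite{mat} and Beukers \cite{beukers},
and the counterpart of the next proposition is Dwork's contiguity theorem \cite[Thm 6.9.1]{dwork}.

\begin{proposition}\label{contiguity}
Let $k\in\Z^N$ and suppose that no circuit $I$ satisfies $\prod_{i\in I}(q^{k_i}a_i)^{\nu_i}\in\{1,q,q^2,\ldots\}$.
Then $\epsilon_k$ belongs to every non-zero submodule of $F$.
\end{proposition}

{\bf Proof}.
After changing the parameters we may assume $k=0$. Let $X$ be a non-zero submodule. Then $X\cap R$ is a non-zero ideal and
we must show that it has no zero on $T$. Take $g\ne0$ in this ideal and let $\eta\in T$.

Let $J$ be the set of $i$ with $z_i(\eta)\in\{1,q,q^2,\ldots\}$. For a circuit $I$ we have
$\prod_Iz_i^{\nu_i}=\prod_Ia_i^{\nu_i}$, so $J$ contains no circuit. By Gordan's theorem the open cone defined by $b_i\cdot m>0$,
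$i\in J$, is non-empty. Choose a lattice point $m$ in it with $g(q^m\eta)\ne0$. Since $x^{-m}\cdot g\in X$, formula
(\ref{cocycle}) shows that $P_{-m}(y)g(q^my)\in X\cap R$. The factors of $P_{-m}$ have the form $1-q^{-j}z_i$ with
$j\ge0$ and $i\notin J$, so this element does not vanish at $\eta$.
\qed

The hypothesis is satisfied when all $k_i$ are sufficiently negative. Hence $F$ has a smallest non-zero submodule, which we
denote by $S$. It is simple and contained in $E$. Note also that the proof works over any algebraically closed field which contains $\C$.

\section{Torsion}\label{torsion}
In this section we decide when $S_K=0$. The main point is that a recurrence with constant coefficients gives rise to one with
only two terms. Pascal's rule for the binomial coefficients shows that there is no such principle for ordinary hypergeometric terms.
The proof is a dimension count of the kind used by Wilf and Zeilberger \cite{WZ} and Sabbah \cite{sabbah}.

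\begin{lemma}\label{growth}
The module $E$ has finite rank. If a non-zero element of $E$ is annihilated by a non-zero element of $\C[x^{\pm1}]$,
then $x^{-l}\cdot w=\kappa w$ for some non-zero $w\in E$, non-zero $l\in\Z^n$ and $\kappa\in\C^*$.
\end{lemma}

{\bf Proof}.
For a finite set $W\subset E$ let $W(D)$ be the $\C$-span of the elements $x^{-m}y^u\cdot w$ with $w\in W$ and all
$|m_j|,|u_j|\le D$. If $w=h\epsilon_k$ with $h\in R$, then by (\ref{shift}) such an element is a constant multiple of
$y^{u+Qm}h(q^my)\epsilon_{k+Bm}$. Let $D'$ be the maximum of all numbers $|k_i+b_i\cdot m|$ which occur. Then
$\epsilon_{k+Bm}/\epsilon_{D'}$ is a product of at most $2ND'$ factors $1-q^jz_i$. Counting monomials in the numerators we find
$$\dim W(D)\le(\gamma D+\gamma')^n,$$
where $\gamma$ depends only on $B$ and $Q$, and $\gamma'$ does not depend on $D$. If the elements of $W$ are independent over
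$\C[x^{\pm1}]$, then $\dim W(D)\ge|W|(2D+1)^n$. So $|W|\le(\gamma/2)^n$ and the rank is finite.

Under the hypothesis of the second statement there is an element $w\in E$ whose annihilator in $\C[x^{\pm1}]$ is a
non-zero prime ideal. Let $Y\subset(\C^*)^n$ be its zero set and $G$ the group of translations which preserve $Y$.
Put $d=\dim Y$ and $s=\dim G$, so that $s\le d<n$. The lattice $\{u\,|\,q^u\in G\}$ has rank at most $s$, because
$q$ is not a root of unity. Let $u$ run over representatives of its cosets. The elements $y^uw$ then have distinct prime
annihilators of the same dimension $d$, so the sum of the modules $\C[x^{\pm1}]\cdot y^uw$ is direct. For $W=\{w\}$ it
follows that $\dim W(D)$ is at least a positive constant times $D^{n-s+d}$. Hence $s=d$ and $Y$ is a coset of a proper
subtorus. Its ideal contains a binomial $x^{-l}-\kappa$.
\qed

Next we look at the two operations of the Introduction. When $b_i=k\beta$ is split we have
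$$\po{a_iy^{k\beta}}_{kj}=\prod_\alpha\po{\alpha y^\beta}_j\qquad(j\in\Z),$$
where $\alpha$ runs over the $k^2$ new parameters. It suffices to check this for $j=1$, where it is clear.
So splitting changes neither $F$ nor $E$.

Suppose that $b_1$ and $b_2$ can be cancelled. We may assume that $a_1a_2=q^{-1}$. Then $z_2=1/(qz_1)$ and
$$\po{z_1}_j\po{z_2}_{-j}=(-z_1)^jq^{j(j+1)/2}\qquad(j\in\Z).$$
Hence the functions $c_m$ of the old and the new triple differ by constant factors, which necessarily form a
character of $\Z^n$. So the two modules $F$ are similar, and so are the two modules $S$. The module $E$ of the new triple
is similar to the submodule
\begin{equation}\label{Eprime}
E'=\bigcup_DR\,\epsilon_{(0,0,D,\ldots,D)}\subset E.
\end{equation}

\begin{proposition}\label{void}
We have $S_K=0$ if and only if the triple is void.
\end{proposition}

{\bf Proof}.
By the preceding remarks we may assume that all $b_i$ are primitive and that nothing can be cancelled.
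Suppose the triple is degenerate, with vector $l$. Then $c_l$ is constant, so $1\in F$ is a torsion element over $\C[x^{\pm1}]$.
The torsion elements form an $\A$-submodule, which must contain $S$. Hence $S_K=0$.

Conversely, suppose that $S_K=0$. By Lemma \ref{growth} we have
$$c_l(y)=\kappa\,w(y)/w(q^ly)$$
for some $l\ne0$ and some rational function $w$. Fix $i$. The hypersurfaces $z_i=q^j$, $j\in\Z$, are irreducible and are permuted by $\Z^n$.
The sum of the orders of the right hand side along them is therefore zero. On the left, the factor $\po{z_h}_{b_h\cdot l}$
contributes only if $b_h=b_i$ and $a_h/a_i\in q^\Z$, or $b_h=-b_i$ and $a_ha_i\in q^\Z$. The second case has been
excluded, and in the first case the contribution is $-b_i\cdot l$. Hence $b_i\cdot l=0$ for every $i$. It follows that
$c_l=q^{Q[l]}y^{Ql}$, and comparison of lexicographic leading monomials gives $Ql=0$.
\qed

\section{Restriction to flats}\label{restriction}
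We first observe that the system is resonant if and only if there is a resonant flat other than $T$. Indeed, for such a flat
$I(C)$ contains a circuit, and evaluation of $\prod z_i^{\nu_i}$ on $C$ shows that this circuit is resonant. Conversely, let
$I$ be a resonant circuit. Since the $\nu_i$ are coprime there are integers $k_i$ with $\prod_I(q^{-k_i}a_i)^{\nu_i}=1$.
The equations $z_i=q^{k_i}$, $i\in I$, then have solutions in $T$, and each component of the solution set is a resonant flat.

Let $C$ be a resonant flat with stabiliser $\Gamma$ and ideal $\pp\subset R$. Let $\A_C$ be the algebra generated by $R/\pp$
and the $x^l$ with $l\in\Gamma$. A point $\eta\in C$ and a basis of $\Gamma$ identify it with the algebra $\A$ in $\dim C$ variables.
For $l\in\Gamma$ the function $c_l$ involves only those $z_i$ which are not constant on $C$. So the function field of $C$
becomes an $\A_C$-module $F_C$ by the rule $x^{-l}\cdot g=c_l|_C\,g(q^ly)$. This module is similar to the module $F$ of
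the restricted triple. Let $S_C\subset E_C\subset F_C$ be the submodules which correspond to $S$ and $E$.

From an $\A_C$-module $Y$ we obtain the induced $\A$-module
$$\Ind Y=\bigoplus_{\mu\in\Z^n/\Gamma}x^\mu Y.$$
It has the same rank as $Y$. The summand $x^\mu Y$ is annihilated by the ideal $\pp_\mu$ of $q^\mu C$. These flats are
pairwise disjoint, so the $\pp_\mu$ are pairwise comaximal. Consequently every submodule of $\Ind Y$ is the direct sum of its
projections, and has the form $\Ind Y'$. In particular $\Ind S_C$ is the smallest non-zero submodule of $\Ind E_C$, and it is simple.
We define
$$V_C=(\Ind S_C)_K.$$

\begin{proposition}\label{quotient}
For every resonant flat $C$ there is a surjective homomorphism $\rho:E\to\Ind E_C$. If $b_1$ and $b_2$ can be
cancelled and $C$ is the flat $z_1=1$, then $\rho$ vanishes on the submodule $E'$ of (\ref{Eprime}).
\end{proposition}

{\bf Proof}.
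Consider the indices $i$ for which $z_i$ is constant on $C$. Multiplying these $a_i$ by powers of $q$, we can arrange
that none of the constants is a negative power of $q$. This does not affect $F_C$. Then every $\epsilon_D$ with $D\ge0$ restricts to a
non-zero rational function on $C$, and restriction gives an isomorphism $E/\pp E\cong E_C$. Since $x^\mu\pp E=\pp_\mu E$ we obtain
\begin{equation}\label{induced}
\Ind E_C\cong\bigoplus_{\mu\in\Z^n/\Gamma}E/\pp_\mu E.
\end{equation}
We let $\rho$ be the reduction map to all summands, and must check that an element $h\epsilon_D$ has only finitely many non-zero
reductions. For $i\in I(C)$ the value of $z_i$ on $q^\mu C$ has the form $q^{k_i+b_i\cdot\mu}$. Because $C$ is resonant,
the inequalities $k_i+b_i\cdot\mu\ge-D$, $i\in I(C)$, have only finitely many solutions $\mu\in\Z^n/\Gamma$. For all other $\mu$
the ideal $\pp_\mu$ contains an element $1-q^jz_i$ with $j>D$, and $\epsilon_D\in(1-q^jz_i)E$. So $\rho$ is well defined.
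It is $\A$-linear and its image projects onto every summand, hence it is surjective.

In the situation of (\ref{Eprime}) each $\pp_\mu$ is generated by $1-q^jz_1$ or by $1-q^jz_2$ for some $j\ge1$. Therefore
$E'\subset\pp_\mu E$ for all $\mu$.
\qed

\begin{proposition}\label{nonzero}
If the triple is not degenerate, then $E_K\ne0$.
\end{proposition}

{\bf Proof}.
Splitting does not affect degeneracy, so we may assume that the $b_i$ are primitive. We use induction on $n$ and, for fixed $n$,
on the number of these primitive vectors. The case $n=0$ is trivial. If nothing can be cancelled, then $S_K\ne0$ by
Proposition \ref{void}.

So suppose that $b_1,b_2$ can be cancelled and that $E_K=0$. Let $C$ be the flat $z_1=1$ and put $Q'=Q-b_1b_1^t$. By Proposition \ref{quotient}
both $E'$ and $E_C$ have rank zero, so by induction their triples are degenerate. The first gives a vector $l\ne0$ which is
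orthogonal to $b_3,\ldots,b_N$ and satisfies $Q'l=0$. The second gives a vector $l'\ne0$ which is orthogonal to all $b_i$ and satisfies
$Q'l'=Ql'=\kappa b_1$ for some rational $\kappa$. Now $\kappa\,(b_1\cdot l)=l\cdot Q'l'=0$. If $b_1\cdot l=0$, then $l$ shows that the
original triple is degenerate. If $\kappa=0$, then $l'$ does so.
\qed

\section{Constituents}\label{secconst}
We now turn to the module $M$. It may have torsion over $R$, so it need not be a submodule of $F$. Let $e_m$ be the class of $x^{-m}$ in $M$
or in a quotient of $M$. The operator $x^{-m'}\Box_{m'-m}$ gives a relation between $e_{m'}$ and $e_m$ with
coefficients in $R$. The same relation holds between $c_{m'}$ and $c_m$ in $F$, so it can be written as
\begin{equation}\label{relation}
\Pi\,e_{m'}=\Big(\Pi\,\frac{c_{m'}}{c_m}\Big)e_m,\qquad
\Pi=P_{m'-m}(q^{m'}y)=\prod_{i=1}^N\ \prod_{b_i\cdot m<j\le b_i\cdot m'}(1-q^jz_i).
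\end{equation}

\begin{proposition}\label{upper}
The module $M$ has finite length, and each of its composition factors is isomorphic to $\Ind S_C$ for some resonant flat $C$.
\end{proposition}

{\bf Proof}.
Since $M$ is Noetherian it suffices to show that every non-zero quotient $X$ of $M$ contains a copy of some $\Ind S_C$.
Choose a non-zero $v\in X$ whose annihilator $\pp$ in $R$ is maximal among such annihilators. Then $\pp$ is prime.
Let $Z\subset T$ be its zero set.

Let $I$ be the set of $i$ such that $z_i$ is constant on $Z$ with value in $q^\Z$. Let $U$ be the largest linear subspace in the cone
spanned by the $b_i$ with $i\in I$, and put $I_0=\{i\in I\,|\,b_i\in U\}$. The $b_i$ with $i\in I_0$ span $U$ as a cone. Let $\Gamma=U^\perp\cap\Z^n$.
For $u\in U\cap\Z^n$ some power of $y^u$ is constant on the irreducible set $Z$, hence so is $y^u$. Thus $Z$ is contained in a
flat $C$ with stabiliser $\Gamma$. We have $I(C)=I_0$, so $C$ is resonant. By the choice of $U$ the open cone
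$$\Sigma=\{l\in\Gamma\otimes\R\ |\ b_i\cdot l>0\ \mbox{ for all }i\in I\setminus I_0\}$$
is non-empty.

Our first aim is a formula for the elements $x^{-l}v$, $l\in\Gamma$, in the localisation $X_\pp$. Write $v=\sum_mh_m(y)e_m$ as a finite sum,
and choose $D$ with $|b_i\cdot m|\le D$ for all $i$ and all $m$ which occur. Choose $p\in\Gamma$ so far inside $\Sigma$ that
\begin{equation}\label{units}
1-q^jz_i\notin\pp\qquad\mbox{whenever }i\notin I_0\mbox{ and }j>b_i\cdot p-D.
\end{equation}
For $i\notin I$ this holds for all $j$ anyway. Apply (\ref{relation}) to the pair $m+p$, $m+l$. The indices in $I_0$ contribute no factor to $\Pi$,
so $\Pi\notin\pp$ by (\ref{units}). Hence $e_{m+l}=(c_{m+l}/c_{m+p})e_{m+p}$ in $X_\pp$. Define
$$G_m=q^{Q[m]}y^{Qm}\prod_{i\notin I_0}\frac{\po{z_i}_D}{\po{z_i}_{b_i\cdot m}}\in R,\qquad
w_l=\frac{q^{Q[l]}y^{Ql}}{\prod_{i\notin I_0}\po{z_i}_{b_i\cdot l+D}}.$$
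For $l\in\Gamma$ we have $c_{m+l}=w_l(y)\,G_m(q^ly)\prod_{i\in I_0}\po{z_i}_{b_i\cdot m}^{-1}$, and so
$$x^{-l}v=\sum_mh_m(q^ly)e_{m+l}=\frac{w_l}{w_p}\sum_m(h_mG_m)(q^ly)\,\frac{e_{m+p}}{G_m(q^py)}.$$
By (\ref{units}) the elements $G_m(q^py)$ are units of $R_\pp$. For the same reason $w_l/w_p$ lies in $R_\pp$ for all $l\in\Gamma$, and is a
unit when $l\in p+\Sigma$. Expanding $h_mG_m$ into monomials we arrive at
\begin{equation}\label{expansion}
x^{-l}v=\frac{w_l}{w_p}\sum_\chi\chi(l)\,v_\chi\qquad(l\in\Gamma).
\end{equation}
Here $\chi$ runs over finitely many distinct characters of $\Gamma$ of the form $l\mapsto q^{u\cdot l}$, and the elements
$v_\chi\in X_\pp$ do not depend on $l$. Since $v\ne0$ in $X_\pp$, they are not all zero.

We claim that $Z=C$. If not, the stabiliser of $Z$ in $\Gamma$ has infinite index, because a subgroup of finite index has
Zariski dense orbits in $C$. For $l$ outside this stabiliser, $x^{-l}v$ is annihilated by the ideal of a translate of $Z$ different from $Z$,
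so it vanishes in $X_\pp$. The sum in (\ref{expansion}) then vanishes on a large subset of $\Gamma$. This forces all $v_\chi$
to be zero, a contradiction.

So $Z=C$ and $I=I_0$. All $w_l$ are now units of $R_\pp$, and the $x^l$ with $l\in\Gamma$ act on $X_\pp$. The module $Y=\A_Cv$ embeds
in $Y_\pp\subset X_\pp$ by the maximality of $\pp$. By (\ref{expansion}) and the independence of characters, the elements $v'_\chi=v_\chi/w_p$ lie
in $Y_\pp$. Apply $x^{-l'}$, with $l'\in\Gamma$, to (\ref{expansion}) and compare with the same formula for $l+l'$. Since
$w_{l+l'}(y)=c_{l'}(y)w_l(q^{l'}y)$, we find
$$x^{-l'}v'_\chi=\chi(l')\,c_{l'}\,v'_\chi.$$
Take $\chi(l)=q^{u\cdot l}$ with $v'_\chi\ne0$. Then $y^{-u}v'_\chi$ spans, over the function field of $C$, a submodule of $Y_\pp$ which
is isomorphic to $F_C$. This submodule meets $Y$ non-trivially, so $Y$ contains a copy of $S_C$. The resulting map $\Ind S_C\to X$ is non-zero,
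hence injective.
\qed

To see that all resonant flats really occur we compare $M$ with $E$. We do this by the argument of Brauer and Nesbitt on the reduction of
lattices, see \cite[\S15.2]{serre}.

\begin{proposition}\label{lower}
The module $E$ has finite length. Each of its composition factors occurs in $M$ with at least the same multiplicity.
\end{proposition}

{\bf Proof}.
Let $t$ be a variable, $\cal O$ the local ring of $\C[t]$ at $t=1$, and $\pi=t-1$. Form the module $F$ over the field $\C(t)$ with
parameters $ta_1,\ldots,ta_N$. For $D\ge0$ let $\Lambda_D$ be its ${\cal O}\otimes\A$-submodule generated by $\epsilon_D$. Then $\Lambda_0\subset\Lambda_D$.
The $\A$-module $\Lambda_0/\pi\Lambda_0$ is a quotient of $M$, and the substitution $t=1$ maps $\Lambda_D/\pi\Lambda_D$ onto $\A\cdot\epsilon_D\subset E$.
As $E$ is the increasing union of the $\A\cdot\epsilon_D$, it suffices to show that $\Lambda_D/\pi\Lambda_D$ has the same composition factors as
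$\Lambda_0/\pi\Lambda_0$.

For the new parameters no circuit is resonant, since the product in question contains a positive power of $t$. By Proposition \ref{contiguity},
$\epsilon_D$ is a linear combination of the elements $y^ux^m\cdot1$ over the algebraic closure of $\C(t)$, hence over $\C(t)$ itself.
So $\pi^s\Lambda_D\subset\Lambda_0$ for some $s$. The modules $\Lambda_0+\pi^j\Lambda_D$, $j=0,\ldots,s$, lead from $\Lambda_D$ to $\Lambda_0$, and
two consecutive ones $\Lambda\supset\Lambda'$ satisfy $\pi\Lambda\subset\Lambda'$. Now $\Lambda/\pi\Lambda$ is built from $\Lambda/\Lambda'$ and
$\Lambda'/\pi\Lambda$, while $\Lambda'/\pi\Lambda'$ is built from $\Lambda'/\pi\Lambda$ and $\pi\Lambda/\pi\Lambda'\cong\Lambda/\Lambda'$. So if one of the two
has finite length, then so has the other, with the same factors.
\qed

{\bf Proof} of Theorem \ref{constituents}.
By Propositions \ref{quotient}, \ref{upper} and \ref{lower} the composition factors of $M$ are exactly the modules $\Ind S_C$, where $C$ runs over the
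resonant flats. So the constituents of $M_K$ are the non-zero modules $V_C$. They have finite dimension by Lemma \ref{growth}, and by
Proposition \ref{void} we have $V_C=0$ precisely when the restricted triple is void.

By (\ref{induced}) the module $\Ind E_C$ depends only on the orbit of $C$. Hence so do $\Ind S_C$ and $V_C$. Conversely, suppose $V_C\ne0$.
Then $\Ind S_C$ embeds in $V_C$ and meets every non-zero $\C[x^{\pm1}]$-submodule non-trivially, so it is the only simple $\A$-submodule of $V_C$.
Its associated primes in $R$ are the $\pp_\mu$. Therefore $V_C$ determines the orbit of $C$.
\qed

\section{Resonant systems}\label{secres}
From now on $B$ generates $\Z^n$ again. Here we prove Theorem \ref{res}, so we assume that the system is resonant and has no binomial pair.
By Proposition \ref{lower} it is enough to find a submodule of $E$ such that both it and the quotient have non-zero rank.
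Note that no restricted triple is degenerate, since no non-zero vector is orthogonal to all $b_i$. By Proposition \ref{nonzero} the module $\Ind E_C$
therefore has non-zero rank for every resonant flat $C$. The same is true after splitting, which does not change $E$.

Suppose first that nothing can be cancelled after splitting. Then the triple is not void, so $S_K\ne0$. Take a resonant flat $C\ne T$.
The kernel of $\rho:E\to\Ind E_C$ is non-zero, because $\Ind E_C$ is a torsion module over $R$ and $E$ is not. So the kernel contains $S$
and we are done.

Now suppose that after splitting two vectors $\beta$ and $-\beta$ can be cancelled. By Proposition \ref{quotient} the quotient $E/E'$ has non-zero rank.
Assume that $E'_K=0$. By Proposition \ref{nonzero} there is a primitive vector $l$ which is orthogonal to all the other vectors of the split triple and
satisfies $Ql=(\beta\cdot l)\beta$. Since the vectors generate $\Z^n$ we have $\beta\cdot l=\pm1$, and we may take the plus sign. In particular
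$\beta$ and $-\beta$ each occur only once in the split triple. So they did not arise from splitting, and they form a binomial pair of the original triple.
This contradicts our assumption. Hence $E'_K\ne0$ and the system is reducible.
\qed

\section{Non-resonant systems}\label{secnonres}
It remains to prove Theorem \ref{nonres} and to deduce Corollary \ref{criterion}.

Suppose the system is non-resonant. Then $T$ is the only resonant flat, so by Proposition \ref{upper} every composition factor of $M$ is
isomorphic to $S$. The space $\C(y)\otimes_RS$ has dimension one, and by (\ref{relation}) the space $\C(y)\otimes_RM$ is spanned by $e_0$. Hence $M\cong S$.
Suppose that after splitting two vectors could be cancelled, one coming from $b_i$ and one from $b_j$. Then $z_i$ and $z_j$ would take values in $q^\Z$ at a
common point, and $\{i,j\}$ would be a resonant circuit. So nothing can be cancelled, the triple is not void, and $S_K\ne0$ by Proposition \ref{void}.
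Thus $M_K\cong S_K$ is simple, which proves Theorem \ref{nonres}.
\qed

{\bf Proof} of Corollary \ref{criterion}.
If there is no binomial pair, the statement is contained in Theorems \ref{nonres} and \ref{res}. Otherwise we use induction on $n$, the system
in zero variables being irreducible. Let $\{1,2\}$ be a binomial pair with vector $l$. Then $\Z^n$ is the direct sum of $\Z l$ and $b_1^\perp\cap\Z^n$, and this
sum is orthogonal for $Q$. After a monomial change and a rescaling of the variables we may assume that $b_1=-b_2=l$ is the first unit vector. Our triple
is then the direct sum of a triple in the variable $x_1$ and a triple in $x_2,\ldots,x_n$ with the vectors $b_3,\ldots,b_N$. The circuits and the binomial pairs
other than $\{1,2\}$ are those of the second triple. So it suffices to show that our system is irreducible if and only if the system of the second triple is.

Let $M'$ and $M''$ be the modules $M$ of the two triples. Every operator $\Box_m$ has the form $P'P''-X'X''$, where $P'-X'$ and $P''-X''$ are the corresponding
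operators of the two triples. Since this equals $P''(P'-X')+X'(P''-X'')$, we have $M=M'\otimes_\C M''$. The first system contains the operator
$$(1+a_2x_1)-(a_1+x_1)y_1,$$
and its rank is non-zero by Propositions \ref{nonzero} and \ref{lower}. So its rank is one. Put $K''=\C(x_2,\ldots,x_n)$ and let $V$ be the module of the second system.
Then $M_K=K\otimes_{K''}V$, where $y_1$ acts as a non-zero rational function times the substitution $x_1\mapsto qx_1$ in the first factor. The fixed field of this substitution is $K''$.
By looking at a basis in reduced echelon form we see that the $K$-subspaces which are stable under $y_1$ are exactly the spaces $K\otimes_{K''}V'$ with $V'\subset V$.
Hence the submodules of $M_K$ correspond one-to-one to those of $V$.
\qed

\end{document}
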